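\documentclass[envcountsame,envcountsect,runningheads]{llncs}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\NP}{\ensuremath{\mathrm{NP}}}
\newcommand{\PSPACE}{\ensuremath{\mathrm{PSPACE}}}
\newcommand{\hpsi}{\hat\psi}
\newcommand{\fork}[2]{\ensuremath{\hat\varphi^{#1\rightarrow #2}}}
\newcommand{\K}[1]{\ensuremath{\mathsf{K}(#1)}}
\newcommand{\sat}[1]{\ensuremath{\mathsf{K}(#1)\text{-}\mathsf{SAT}}}
\newcommand{\md}[1]{\mathsf{md}(#1)}
\newcommand{\walk}[3]{#1\overset{#2}{\longrightarrow}#3}

\title{A Short Proof of the Dichotomy for\\ Universal Horn Modal Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Dichotomy for Universal Horn Modal Logics}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Hemaspaandra and Schnoor showed that modal satisfiability over the frames of a universal Horn formula is either in \NP\ or \PSPACE-hard. They described the hard cases by six classes of trees and proved that all other cases have polynomial-size models. We give a short proof of this theorem in full. It shows that the dividing line is a single clause, tested on frames in which every world has a predecessor and a successor. If the clause can fail there, a homomorphism argument shows that one of the six classes satisfies the formula. If it cannot, compactness, a product with a line, and a choice of least witnesses give a small model.
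\end{abstract}

\section{Introduction}

The difficulty of modal reasoning depends on which graphs are admitted as frames. Ladner~\cite{lad77} showed that satisfiability is \PSPACE-complete over all frames and over the reflexive and transitive ones, but \NP-complete over equivalence relations. Halpern and R\^ego~\cite{hare07} traced this drop in complexity to the Euclidean property. Each of these frame conditions says that certain edges, if present, require a further edge, so each is a \emph{universal Horn formula}.

Hemaspaandra and Schnoor~\cite{hs08} classified all such conditions. If a universal Horn formula holds throughout one of six classes of trees, closed under combinations of reflexivity, symmetry and variants of transitivity, then its satisfiability problem is \PSPACE-hard. In every other case, satisfiable formulas have models of polynomial size and the problem is in \NP. Their proof uses an iterative classification procedure with four kinds of \NP-cases and a number-theoretic termination argument. The small models come from a decomposition into canonical and non-canonical parts, which in turn needs a tree-like model theorem.

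Michaliszyn and Otop~\cite{mo12}, joined by Kiero\'nski in the journal version~\cite{mok15}, went further. They proved the matching \PSPACE\ upper bound, classified global satisfiability, and allowed equality. Their analysis passes through the Horn closures of an infinite line and an infinite tree, and distinguishes formulas by the edges in these closures, among them ``forks'' between different branches.

This paper gives a direct proof of the dichotomy of~\cite{hs08}, including the criterion and both statements about model size. Call a frame \emph{endless} if each of its worlds has a predecessor and a successor. We ask one question about a universal Horn formula $\hpsi$: does every endless frame satisfying $\hpsi$ also satisfy
\begin{equation}\label{eq:clause}
 uRx\wedge uRy\wedge yRz\implies xRz\;?
\end{equation}
The clause says that two worlds with a common predecessor have the same successors. If the answer is no, then homomorphisms into endless frames show that $\hpsi$ holds in one of the six classes. No closure under $\hpsi$ has to be constructed or analyzed. If the answer is yes, then by compactness the clause holds in all frames of $\hpsi$, except near the ends of walks. A product with a line lets us assume that every long walk has a chord, and then always choosing the \emph{least} witness for a diamond selects only polynomially many worlds. Besides first-order compactness, we use only two classical facts about the basic logic $\mathsf K$.

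Several ingredients are not new. From~\cite{hs08} we take the clauses \fork kl, the computation in Lemma~\ref{lem:fork} (done there for $k,l\ge1$), the observation that \eqref{eq:clause} arranges a frame in layers, and the distinction according to whether lines satisfy $\hpsi$. Endless frames play the part that the infinite line and tree play in~\cite{mo12,mok15}. Marking levels by variables goes back to~\cite{lad77}, formulas enforcing binary trees and the selection of witnesses are standard~\cite{hamo92,brv01}, and preservation under products is classical~\cite{horn51}. Our contribution is the reduction to one question about endless frames, and the short arguments for its two answers.

Section~\ref{sect:prelim} fixes notation and proves the lower bounds. Section~\ref{sect:models} shows how to select a small submodel from a layered model. Section~\ref{sect:horn} treats Horn formulas and proves the dichotomy, which is Theorem~\ref{thm:main}. Section~\ref{sect:conclusion} concludes.

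\section{Preliminaries}\label{sect:prelim}

\subsection{Frames, Models and Logics}

Modal formulas are built from variables with $\neg,\wedge,\vee$ and $\Diamond$, and $\Box$ stands for $\neg\Diamond\neg$. We write $|\phi|$ for the length of $\phi$ and $\md\phi$ for its nesting depth of diamonds, so $\md\phi<|\phi|$. A \emph{frame} is a directed graph $(W,R)$ on a nonempty set of worlds. A \emph{model} $M$ is a frame with a truth assignment at each world, and $|M|$ is its number of worlds. Satisfaction is defined as usual: $M,x\models\Diamond\chi$ if $M,y\models\chi$ for some $y$ with $xRy$. A \emph{restriction} of a frame or model is an induced substructure, and a \emph{homomorphism} of frames is a map that preserves edges.

A \emph{walk} of length $k\ge0$ is a sequence $v_0,\dots,v_k$ of worlds, not necessarily distinct, with $v_iRv_{i+1}$ for all $i<k$. We then write $\walk{v_0}{k}{v_k}$, and call $v_k$ a \emph{$k$-step successor} of $v_0$ and $v_0$ a \emph{$k$-step predecessor} of $v_k$. We also say that $v_k$ is \emph{reachable} from $v_0$.

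Let $\hpsi$ be a first-order sentence in the relation symbol $R$. A \emph{$\hpsi$-frame} is a frame satisfying $\hpsi$, and a \emph{$\hpsi$-model} is a model on such a frame. The logic of these frames is \K\hpsi, and \sat\hpsi\ is the problem of deciding whether a given modal formula holds at some world of some $\hpsi$-model. The logic has the \emph{polynomial-size model property} if there is a polynomial $p$ such that every such formula $\phi$ holds somewhere in a $\hpsi$-model with at most $p(|\phi|)$ worlds. In that case $\sat\hpsi\in\NP$: one guesses the model and evaluates $\phi$ and the fixed sentence $\hpsi$ in polynomial time.

\subsection{Trees and Lower Bounds}

A \emph{strict tree} is a frame with a root from which every world is reached by exactly one walk. The length of that walk is the \emph{depth} of the world. For the logic $\mathsf K$ of all frames we use the following.

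\begin{theorem}\label{thm:K}
\begin{enumerate}
\item $\mathsf K$-satisfiability is \PSPACE-hard~\textup{\cite{lad77}}.
\item Every $\mathsf K$-satisfiable formula holds at the root of a model on a finite strict tree~\textup{\cite[Sections 2.1 and 2.3]{brv01}}.
\end{enumerate}
\end{theorem}

A frame is \emph{$k$-transitive} if $\walk xky$ implies $xRy$, and \emph{$S$-transitive}, for $S\subseteq\mathbb N$, if it is $k$-transitive for all $k\in S$.

\begin{definition}
A \emph{tree type} $\tau$ is a set of frame conditions of one of two forms:
\begin{enumerate}
\item[(a)] $S$-transitivity for some $S\subseteq\mathbb N$, with or without reflexivity;
\item[(b)] symmetry, with or without reflexivity.
\end{enumerate}
For a strict tree $T$, let $T_\tau$ be the frame on the same worlds with the least edge relation that contains that of $T$ and satisfies $\tau$. We call $T_\tau$ a \emph{$\tau$-tree}.
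\end{definition}

Since $S$ may be empty, the classes of $\tau$-trees are exactly those in the criterion of~\cite{hs08}: the strict, the reflexive, the $S$-transitive, the reflexive $S$-transitive, the symmetric, and the reflexive symmetric trees. One translation proves both lower bounds for all of them.

\begin{theorem}\label{thm:hard}
Let $\tau$ be a tree type, and let $\hpsi$ hold in every finite $\tau$-tree. Then \sat\hpsi\ is \PSPACE-hard, and \K\hpsi\ lacks the polynomial-size model property.
\end{theorem}

\begin{proof}
An edge of $T_\tau$ that leads from depth $i$ to depth $i+1$ is an edge of $T$. Indeed, this is true of the reflexive transitive closure of $T$ and of its reflexive symmetric closure, and one of the two contains $T_\tau$.

Let $\phi$ be a modal formula, let $d=\md\phi$, and take fresh variables $q_1,q_2,\dots$. Define translations $\chi\mapsto\chi^i$ that fix variables, commute with the Boolean connectives, and satisfy
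\[
 (\Diamond\chi)^i=\Diamond(q_{i+1}\wedge\chi^{i+1}).
\]
Suppose that $\phi$ is $\mathsf K$-satisfiable, hence true at the root of a finite strict tree $T$. Make each $q_i$ true exactly at depth $i$. By the first paragraph and induction on the subformulas $\chi$ of $\phi$, a world of depth $i$ satisfies $\chi$ in $T$ if and only if it satisfies $\chi^i$ in $T_\tau$. So $\phi^0$ has a $\hpsi$-model.

Conversely, let $M,w\models\phi^0$, where $M$ is any model on a frame $(W,R)$. Define a model $N$ on $W\times\{0,\dots,d\}$. Give $(x,i)$ the assignment of $x$, and draw an edge from $(x,i)$ to $(y,i+1)$ when $xRy$ and $M,y\models q_{i+1}$. By induction on $\chi$, whenever $i+\md\chi\le d$ we have $N,(x,i)\models\chi$ if and only if $M,x\models\chi^i$. So $\phi$ has a model with $(d+1)|M|$ worlds. In particular, $\phi\mapsto\phi^0$ is a polynomial-time reduction from $\mathsf K$-satisfiability to \sat\hpsi.

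For the size of models, consider
\[
 \beta_n=\bigwedge_{i=1}^{n}\Box^{i-1}\bigl(\Diamond\Box^{n-i}p_i\wedge\Diamond\Box^{n-i}\neg p_i\bigr).
\]
It holds at the root of the tree of binary strings of length at most $n$, if $p_i$ is true at the strings whose $i$-th letter is $1$. In any model of $\beta_n$, choosing one of the two diamonds at each of $n$ steps leads to a world with any prescribed values of $p_1,\dots,p_n$. So there are at least $2^n$ worlds. Therefore $\beta_n^0$, whose length is polynomial in $n$, has a $\hpsi$-model, but no model with fewer than $2^n/(n+1)$ worlds.\qed
\end{proof}

\section{About Layered Models}\label{sect:models}

This section gives two conditions on a model that together yield a small restriction. Horn formulas play no role yet. We fix a number $c\in\mathbb N$.

\subsection{Layers and Chords}

A world is \emph{tall} if it has a $c$-step successor. Every predecessor of a tall world is tall. We write $t(x)$ for the set of tall successors of $x$.

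\begin{definition}
A frame is \emph{$c$-layered} if \eqref{eq:clause} holds whenever $u$ has a $c$-step predecessor and $x$ and $z$ are tall. A \emph{chord} of a walk $v_0,\dots,v_n$ is a pair of indices $(a,b)$ with $v_aRv_b$ and $b\ne a+1$.
\end{definition}

Chords may point backwards, and $a=b$ is allowed.

\begin{lemma}\label{lem:layers}
Consider a $c$-layered frame in which every walk of length $n\ge1$ has a chord, and let $v$ have a $c$-step predecessor. Then $t(x)$ takes at most $n+1$ values as $x$ ranges over the tall worlds reachable from $v$.
\end{lemma}

\begin{proof}
Let $L_i$ be the set of tall $i$-step successors of $v$. As predecessors of tall worlds are tall, $L_{i+1}=\bigcup_{x\in L_i}t(x)$. So each $L_i$ determines the next. We claim that in fact
\begin{equation}\label{eq:layers}
 t(x)=L_{i+1}\quad\text{for every }x\in L_i.
\end{equation}
This is clear for $i=0$, because $L_0\subseteq\{v\}$. Assume it for $i$, and let $x\in L_{i+1}$ and $z\in L_{i+2}$. Choose $u\in L_i$ with $uRx$ and $y\in L_{i+1}$ with $yRz$. By the induction hypothesis, $uRy$. The world $u$ is reachable from $v$, so it has a $c$-step predecessor. Now \eqref{eq:clause} gives $xRz$, which proves the claim.

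It remains to show that each of $L_1,L_2,\dots$ occurs among $L_1,\dots,L_{n+1}$. If $L_n$ is empty, so are all later sets. Otherwise there is a walk $v_0,\dots,v_n$ with $v_i\in L_i$, and it has a chord $(a,b)$. Then $v_b$ lies in both $L_{a+1}$ and $L_b$, and \eqref{eq:layers} gives $L_{a+2}=t(v_b)=L_{b+1}$. These two indices are distinct and lie between $1$ and $n+2$, so from the larger one on the sequence repeats earlier terms.\qed
\end{proof}

\subsection{Selecting Witnesses}

\begin{lemma}\label{lem:select}
Let $M,w\models\phi$ and $n=|\phi|$. Suppose that the frame of $M$ is $c$-layered and that every walk of length $n$ in it has a chord. Then $M$ has a restriction with at most $3n^{2c+2}$ worlds that satisfies $\phi$ at $w$.
\end{lemma}

\begin{proof}
Well-order the worlds of $M$. For a subformula $\Diamond\chi$ of $\phi$ that is true at $x$, let $f(x,\chi)$ be the least successor of $x$ satisfying $\chi$. If $f(x,\chi)$ is tall, then it is the least element of $t(x)$ satisfying $\chi$, and so it is determined by $t(x)$ and $\chi$.

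Let $X$ be the smallest set that contains $w$ and is closed under $f$. By induction, each subformula of $\phi$ has the same truth value at each $x\in X$ in $M$ and in the restriction of $M$ to $X$: true diamonds keep a witness, and no world gains a successor. We only have to count $X$.

Every element of $X$ is the last world of a walk
\[
 w=x_0,x_1,\dots,x_j\qquad\text{with}\quad x_{i+1}=f(x_i,\chi_i).
\]
There are at most $n-1$ possibilities for each $\chi_i$, so the walks with $j\le2c$ contribute at most $n^{2c}$ worlds.

Now let $j>2c$ and put $e=j-c-1\ge c$. The world $x_{e+1}$ has the $c$-step successor $x_j$, so $x_{e+1}$ and $x_e$ are tall. Hence $x_j$ is determined by the set $t(x_e)$ and the $c+1$ formulas $\chi_e,\dots,\chi_{j-1}$. Moreover, $x_e$ is reachable from $x_c$, which has the $c$-step predecessor $w$. There are at most $n^c$ possibilities for $x_c$, and by Lemma~\ref{lem:layers} each leaves at most $n+1$ possibilities for $t(x_e)$. Altogether,
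\[
 |X|\le n^{2c}+n^c\,(n+1)\,n^{c+1}\le3n^{2c+2},
\]
as required.\qed
\end{proof}

\section{Modal Logics of Horn Formulas}\label{sect:horn}

\subsection{Definitions}

A \emph{universal Horn clause} is the universal closure of $A_1\wedge\dots\wedge A_r\implies B$, where $r\ge0$, each premise $A_i$ is an atom $xRy$, and the conclusion $B$ is such an atom or $\mathsf{false}$. A \emph{universal Horn formula} is a finite conjunction of such clauses. Throughout this section, $\hpsi$ is a universal Horn formula.

Restrictions of $\hpsi$-frames are $\hpsi$-frames, since $\hpsi$ is universal. So is the \emph{product} of two $\hpsi$-frames, whose worlds are pairs and which has an edge exactly when both coordinates have one. Indeed, if the premises of a clause hold in the product, then they hold in both coordinates, and hence so does the conclusion.

\begin{definition}
For $k,l\in\mathbb N$, the clause \fork kl states that $\walk ukx$ and $\walk uly$ imply $xRy$. A frame is \emph{endless} if every world has a predecessor and a successor. We say that $\hpsi$ \emph{forces} \fork kl if every endless $\hpsi$-frame satisfies \fork kl.
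\end{definition}

Thus \fork00 is reflexivity, \fork10 is symmetry, \fork0l is $l$-transitivity, and \fork12 is \eqref{eq:clause}. A formula without endless frames forces all of these clauses.

\subsection{The Special Role of \fork12}

\begin{lemma}\label{lem:fork}
If $\hpsi$ forces \fork kl with $k\ge1$ and $k+l\ge2$, then it forces \fork12.
\end{lemma}

\begin{proof}
Let $uRx$, $uRy$ and $yRz$ in an endless $\hpsi$-frame. Take a walk of length $k+l-2$ that ends in $u$. Extending it by $x$, and by $y,z$, gives walks
\[
 a_0,\dots,a_{k+l-1}=x\qquad\text{and}\qquad b_0,\dots,b_{k+l}=z
\]
with $a_0=b_0$. The world $a_l$ exists because $k\ge1$, and \fork kl gives $b_kRa_l$. Since $\walk{a_l}{k-1}{x}$, we obtain $\walk{b_k}{k}{x}$. We also have $\walk{b_k}{l}{z}$, so a second application of \fork kl gives $xRz$.\qed
\end{proof}

\subsection{The \NP\ Upper Bound}

\begin{theorem}\label{thm:np}
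If $\hpsi$ forces \fork12, then \K\hpsi\ has the polynomial-size model property, and $\sat\hpsi\in\NP$.
\end{theorem}

\begin{proof}
We establish the two hypotheses of Lemma~\ref{lem:select}.

\smallskip\noindent
\emph{There is a $c$ such that every $\hpsi$-frame is $c$-layered.}
Suppose not. Take constants $y$ and $u_i,x_i,z_i$ for $i\in\mathbb N$, and consider $\hpsi$ together with the sentences
\begin{gather*}
 u_0Rx_0,\qquad u_0Ry,\qquad yRz_0,\qquad \neg\,x_0Rz_0,\\
 u_{i+1}Ru_i,\qquad x_iRx_{i+1},\qquad z_iRz_{i+1}\qquad(i\in\mathbb N).
\end{gather*}
A finite subset whose indices are at most $c$ can be satisfied in any $\hpsi$-frame that is not $c$-layered. By compactness, the whole set has a model. Its restriction to the worlds named by the constants is an endless $\hpsi$-frame that violates \fork12, a contradiction.

\smallskip\noindent
\emph{If $\phi$ has a $\hpsi$-model, then it has one in which every walk of length $n=|\phi|$ has a chord.}
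Let $M$ be a $\hpsi$-model with $M,w\models\phi$, and suppose that it contains a walk $v_0,\dots,v_n$ without a chord. These worlds are distinct, as $v_a=v_b$ with $a<b$ would give the chord $(b-1,a)$. So the restriction $P$ of the frame to $v_0,\dots,v_{n-1}$ is a $\hpsi$-frame whose only edges are the pairs $(v_i,v_{i+1})$.

Form the product $M\times P$, giving $(x,v_i)$ the assignment of $x$. This is a $\hpsi$-model with no walk of length $n$ at all. For $i<n-1$, the successors of $(x,v_i)$ are the pairs $(y,v_{i+1})$ with $xRy$. By induction on $\chi$, it follows that $(x,v_i)$ and $x$ agree on $\chi$ whenever $i+\md\chi<n$. In particular, $\phi$ holds at $(w,v_0)$.

\smallskip
Lemma~\ref{lem:select} now gives a restriction with at most $3|\phi|^{2c+2}$ worlds that satisfies $\phi$. It is a $\hpsi$-model, and $c$ depends only on $\hpsi$.\qed
\end{proof}

\subsection{Trees and Homomorphisms}

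\begin{theorem}\label{thm:trees}
If $\hpsi$ does not force \fork12, then there is a tree type $\tau$ such that $\hpsi$ holds in every $\tau$-tree.
\end{theorem}

\begin{proof}
Let $\tau$ be the set of all clauses \fork kl that $\hpsi$ forces. By Lemma~\ref{lem:fork}, each of them has $k=0$ or is the symmetry clause \fork10. Symmetry and \fork0l together imply \fork l0, which is not forced when $l\ge2$. So if $\tau$ contains symmetry, then its only other possible members are reflexivity and the tautology \fork01. In either case, $\tau$ is a tree type.

Let $T$ be a strict tree. Call a homomorphism from $T$ to an endless $\hpsi$-frame a \emph{test}. We make three observations.

\smallskip\noindent
(i) \emph{A test exists.} There is an endless $\hpsi$-frame, since \fork12 is not forced. Take an infinite walk $v_0,v_1,\dots$ in it, and send the worlds of depth $i$ to $v_i$.

\smallskip\noindent
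(ii) \emph{Every test $h$ preserves the edges of $T_\tau$.} The relation $\{(x,y)\mid h(x)Rh(y)\}$ contains the edges of $T$. It satisfies the clauses in $\tau$, because the target of $h$ does. So it contains the least relation with these two properties.

\smallskip\noindent
(iii) \emph{If $(x,y)$ is not an edge of $T_\tau$, then some test sends it to a non-edge.} Let $u$ be the last common world of the walks in $T$ from the root to $x$ and to $y$, with $\walk ukx$ and $\walk uly$ in $T$. As $T_\tau$ satisfies $\tau$, the clause \fork kl is not in $\tau$. So some endless $\hpsi$-frame contains walks $\walk{u'}{k}{x'}$ and $\walk{u'}{l}{y'}$ but not the edge $(x',y')$. Map the two walks starting at $u$, which share only $u$, onto these walks. Map the walk from the root to $u$ onto a walk ending in $u'$, using that every world has a predecessor. Map the remaining worlds of $T$ in order of depth, each to a successor of the image of its parent.

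\smallskip
Now suppose that an assignment $\alpha$ of worlds to variables falsifies a clause of $\hpsi$ in $T_\tau$. If the conclusion is $\mathsf{false}$, let $h$ be any test. If it is an atom, use (iii) to choose a test $h$ such that $h\circ\alpha$ falsifies this atom. By (ii), $h\circ\alpha$ satisfies all premises. So the clause fails in a $\hpsi$-frame, which is impossible.\qed
\end{proof}

\subsection{The Main Result}

The first two sentences after ``Let'' in the following theorem are the dichotomy of~\cite[Section~4.5]{hs08}. The last one is the criterion that our proof adds.

\begin{theorem}\label{thm:main}
Let $\hpsi$ be a universal Horn formula. If $\hpsi$ holds in all frames of one of the following classes, then \sat\hpsi\ is \PSPACE-hard and \K\hpsi\ lacks the polynomial-size model property:
\begin{itemize}
\item the strict trees,
\item the reflexive trees,
\item the $S$-transitive trees, for some $S\subseteq\mathbb N$,
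\item the reflexive $S$-transitive trees, for some $S\subseteq\mathbb N$,
\item the symmetric trees,
\item the reflexive symmetric trees.
\end{itemize}
Otherwise, \K\hpsi\ has the polynomial-size model property and $\sat\hpsi\in\NP$. The latter case occurs if and only if $\hpsi$ forces \fork12.
\end{theorem}

\begin{proof}
The lower bounds are Theorem~\ref{thm:hard}. If $\hpsi$ holds throughout none of the classes, then it forces \fork12 by Theorem~\ref{thm:trees}, and Theorem~\ref{thm:np} gives the upper bounds. Conversely, if $\hpsi$ forces \fork12, then \K\hpsi\ has the polynomial-size model property, so by Theorem~\ref{thm:hard} none of the six cases applies.\qed
\end{proof}

If $\hpsi$ has a frame at all, then \sat\hpsi\ restricted to formulas without diamonds is propositional satisfiability. The problems in the second case are therefore \NP-complete unless $\hpsi$ is inconsistent.

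\subsection{Applications}

The familiar \NP-cases can be read off from Lemma~\ref{lem:fork}. Euclidean frames satisfy \fork11, and frames that are symmetric and $k$-transitive for some $k\ge2$ satisfy \fork k0. Hence every universal Horn formula implying one of these conditions has its satisfiability problem in \NP.

The proof also covers equality. This extension was anticipated in~\cite{hs08}, and the classification in~\cite{mo12} includes it.

\begin{corollary}
Theorem~\ref{thm:main} remains true if atoms $x=y$ are allowed as premises and conclusions of the clauses.
\end{corollary}

\begin{proof}
Such formulas are still preserved under restrictions and products, so only Theorem~\ref{thm:trees} needs attention. Tests preserve equalities among the premises. For an equality as conclusion, we need a test that separates two given distinct worlds $x,y$ of $T$. Define $u,k,l$ as in (iii). After exchanging $x$ and $y$ if necessary, $k\ge1$. By Lemma~\ref{lem:fork}, \fork{k}{l+1} is not forced. So some endless $\hpsi$-frame has worlds with $\walk{u'}{k}{x'}$, $\walk{u'}{l}{y'}$ and $y'Rz'$, but not $x'Rz'$. Then $x'\ne y'$, and the construction in (iii) gives a test sending $x$ to $x'$ and $y$ to $y'$.\qed
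\end{proof}

\section{Conclusion and Open Questions}\label{sect:conclusion}

A universal Horn logic has polynomial-size models exactly when, in its endless frames, worlds with a common predecessor have the same successors. All other such logics admit a whole class of trees and are \PSPACE-hard. The Horn assumption enters the proof twice: in the product with a line, and in the tests of Theorem~\ref{thm:trees}. It cannot simply be dropped, since there are universal frame conditions with an undecidable satisfiability problem~\cite{hs11}.

We have not reproved the \PSPACE\ upper bounds of~\cite{hs08,mo12,mok15}, which are separate from the dichotomy. It would be interesting to know whether endless frames shorten those proofs as well. Also, our constant $c$ comes from compactness, so the argument does not say how the degree of the size bound grows with the length of $\hpsi$.

\end{document}
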